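\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb,xspace}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\yes}{\textsc{yes}\xspace}
\newcommand{\no}{\textsc{no}\xspace}
\newcommand{\EDS}{\textsc{Edge Dominating Set}($k$)\xspace}
\newcommand{\GM}{\textsc{Guarded Matching}\xspace}
\newcommand{\collapse}{\ensuremath{\mathsf{NP\subseteq coNP/poly}}\xspace}
\newcommand{\problembox}[3]{\medskip\noindent\fbox{\parbox{0.96\textwidth}{#1\\
\textbf{Input:} #2\\ \textbf{Question:} #3}}\medskip}

\title{Tight Bounds for Streaming Kernelization of Edge Dominating Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Fafianie and Kratsch gave a two-pass streaming kernelization for \textsc{Edge Dominating Set} that uses $\Oh(k^3\log n)$ bits of memory. We determine the required memory up to a constant factor. For $k\le n/3$ it is $\Theta(nk)$ with one pass and $\Theta(\min\{nk,\,k^3+k^2\log n\})$ with any fixed larger number of passes, for deterministic and randomized algorithms alike. Our kernel has $\Oh(k^3)$ bits, and we show that no kernelization, streaming or not, achieves size $\Oh(k^{3-\varepsilon})$ unless \collapse. The known bound of $\Oh(k^2)$ vertices, however, can be improved if the parameter may grow. We give a deterministic kernel with $\Oh(k^{5/3+\varepsilon})$ vertices and a randomized one with $\Ot(k^{3/2})$ vertices. The exponent $3/2$ is optimal under the same assumption.
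\end{abstract}

\section{Introduction}

Polynomial-time preprocessing is a natural first step in solving an $\mathsf{NP}$-hard problem. \emph{Kernelization} measures its success by the size of the remaining instance, as a function of a parameter $k$. For large inputs, the memory used during preprocessing matters as well. Fafianie and Kratsch~\cite{FK} therefore introduced \emph{streaming kernelization}, where the input is read sequentially a small number of times and only $poly(k)\log n$ bits may be stored.

Their central example is \EDS. They showed that one pass does not suffice for this problem, whereas two passes and $\Oh(k^3\log n)$ bits yield an equivalent instance with $\Oh(k^2)$ vertices and $\Oh(k^3)$ edges. The latter two bounds are also the best known without any restriction on memory. In this work we ask whether these three bounds are the right ones.

The cubic term has a single cause: $\Oh(k)$ vertices of high degree may be joined arbitrarily to $\Oh(k^2)$ other vertices. Every solution contains the high-degree vertices as endpoints, so these edges are dominated in any case and matter only as candidates for the solution. One might hope to discard most of them. We will see that each of $\Omega(k^3)$ such edges can decide the instance, but that they can be packed into a graph with far fewer vertices.

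\emph{Our results.}
Our main result settles the space complexity of \EDS for every fixed number of passes. For graphs with $n$ vertices and $1\le k\le n/3$ it is $\Theta(nk)$ bits with one pass, and $\Theta(S(n,k))$ bits with two or more passes, where
\[
S(n,k)=\min\{nk,\;k^3+k^2\log n\}.
\]
The upper bounds are deterministic and come from storing the kernel of~\cite{FK} more carefully. The new ideas are in the lower bounds. These are unconditional, hold for randomized algorithms that only decide the instance, and give $\Omega(S(n,k)/p)$ bits for any number $p$ of passes.

The same construction shows that there is no kernel of size $\Oh(k^{3-\varepsilon})$ unless \collapse. This closes the gap between the known quadratic lower bound and the cubic upper bound. It also shows that $\Oh(k^2)$ vertices is essentially optimal for kernels that keep the parameter in $\Oh(k)$.

Finally, we show that this restriction on the parameter cannot be dropped. There is a deterministic kernel with $\Oh(k^{5/3+\varepsilon})$ vertices. Moreover, for each rational $\alpha\in[1,3/2]$ there is a randomized kernel with new parameter $\Ot(k^{\alpha})$ and $\Ot(k^{3-\alpha})$ vertices. This whole trade-off, including its endpoint of $\Ot(k^{3/2})$ vertices, is optimal up to factors $k^\varepsilon$ unless \collapse. We do not know whether the exponent $3/2$ can be reached deterministically.

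\emph{Related work.}
Kernels with $\Oh(k^2)$ vertices go back to Prieto~\cite{Prieto}. Xiao et al.~\cite{XKP} obtained $\Oh(k^2)$ vertices and $\Oh(k^3)$ edges, and Hagerup~\cite{Hagerup} improved the constants. Hols and Kratsch~\cite{HK} ruled out size $\Oh(n^{2-\varepsilon})$, and hence $\Oh(k^{2-\varepsilon})$, unless \collapse. To our knowledge this was the best lower bound. Kundu et al.~\cite{KPSZ} recently gave a sparsification for the problem, but it does not run in polynomial time. In the streaming setting, Chitnis et al.~\cite{CCE} proved a randomized single pass lower bound of $\Omega(n)$ bits. Their multi-pass bounds for the other problems of~\cite{FK} do not cover \EDS.

We use several ideas from earlier work. A maximal matching with short neighbor lists is the sketch of Chitnis et al.~\cite{CCHM} for \textsc{Vertex Cover}. Pendant vertices under a tight budget appear in the compositions of~\cite{HK}, and arranging instances in a table is a standard device for polynomial lower bounds~\cite{DvM,DM}. Sheng and Xiao~\cite{SX} recently reduced the number of elements for $d$-\textsc{Hitting Set} by hashing and re-encoding the instance as a formula, also with a growing parameter. Our kernels with few vertices share this outline, but must store the $k^3$ bits of the instance in the edges of a matching problem. They also use min-wise hashing~\cite{Broder} and the idea behind batch codes~\cite{IKOS}.

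\emph{Organization.}
Section~\ref{sec:prelim} fixes notation and the model. The streaming kernels are described in Section~\ref{sec:upper}. Lower bounds on their memory follow in Section~\ref{sec:space}, and lower bounds on kernel size in Section~\ref{sec:size}. Section~\ref{sec:few} presents the kernels with few vertices, and Section~\ref{sec:conc} lists the remaining questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and undirected. We write $[n]=\{1,\dots,n\}$, and $V(S)$ for the set of endpoints of an edge set $S$. The notation $\Ot$ hides factors polylogarithmic in $k$. A vertex set $A$ can be \emph{matched into} a set $B$ if some injective map $A\to B$ sends every vertex to one of its neighbors.

\problembox{\EDS\hfill\textbf{Parameter:} $k$.}{A graph $G=(V,E)$ and an integer $k\ge1$.}{Is there a set $S\subseteq E$ with $|S|\le k$ such that $V(S)$ is a vertex cover of $G$?}

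We call such a set $S$ a \emph{solution}. Since $|V(S)|\le 2k$, every vertex of degree greater than $2k$ lies in $V(S)$, and a \yes instance has no matching with more than $2k$ edges. Every \yes instance has a solution that is a matching~\cite{YG}.

A \emph{kernel} is a polynomial-time algorithm that maps $(G,k)$ to an equivalent instance $(G',k')$, where both $k'$ and the size of $G'$ are bounded by a function of $k$. A \emph{compression} may instead return an instance of any fixed language. In the \emph{randomized} versions, the size bounds always hold and the output is equivalent with probability at least $2/3$. We encode a graph with a given vertex cover $X$ by its $|X|\times|V|$ adjacency matrix.

\subsection*{Kernelization in the data-streaming model}

We use the model of~\cite{FK}. The algorithm is given $k$ and the vertex set $[n]$, and then reads the edges in arbitrary order in each of $p$ passes. After the last pass it computes the kernel from the contents of its memory. A $p$-pass kernel thus yields a $p$-pass decision algorithm if computation at the end is free. Our space lower bounds apply to such decision algorithms, even with error probability $1/3$ and free access to random bits.

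\section{Single pass and 2-pass kernels}\label{sec:upper}

We begin with the 2-pass algorithm. During the first pass it maintains a matching $M$, the set $X=V(M)$, and a list $\Lambda(x)$ of neighbors for each $x\in X$. An edge $\{u,v\}$ is processed as follows.

\smallskip
1. If $u,v\notin X$, add $\{u,v\}$ to $M$. If now $|M|>2k$, return a \no instance.

2. If $u\in X$ and $|\Lambda(u)|\le 2k$, add $v$ to $\Lambda(u)$. Do the same with $u$ and $v$ exchanged.
\smallskip

Afterwards $X$ is a vertex cover with $|X|\le4k$. Let $Z=X\cup\bigcup_{x\in X}\Lambda(x)$, so that $|Z|=\Oh(k^2)$. During the second pass the algorithm records the edges of $G[Z]$ in an $|X|\times|Z|$ bit matrix. It returns this matrix and $k$.

\begin{lemma}\label{lem:equiv}\emph{($\bigstar$\footnote{The proofs of statements marked $\bigstar$ are given in the appendix.})}
The instances $(G,k)$ and $(G[Z],k)$ are equivalent.
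\end{lemma}

\begin{theorem}\label{thm:upper}
\EDS has deterministic streaming kernels with $\Oh(k^2)$ vertices, $\Oh(k^3)$ bits and unchanged parameter that use $\Oh(nk)$ bits of memory and one pass, or $\Oh(k^3+k^2\log n)$ bits and two passes.
\end{theorem}

\begin{proof}
The 2-pass algorithm stores $\Oh(k^2)$ vertex names and a matrix of $\Oh(k^3)$ bits. It is correct by Lemma~\ref{lem:equiv}.

For a single pass, perform Step~1 and keep a row of $n$ bits for each $x\in X$. After Step~1 the current edge has an endpoint in $X$, so it can be recorded in one of these rows. This stores all of $G$ in $\Oh(nk)$ bits. If $n\le k^2$, return the stored graph. Otherwise run the 2-pass algorithm on it, which takes $\Oh(k^3+k^2\log n)=\Oh(nk)$ further bits since $k<\sqrt n$. \qed
\end{proof}

\section{Space lower bounds for streaming kernels}\label{sec:space}

All our constructions go through the following auxiliary problem.

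\problembox{\GM}{A CNF formula $\varphi$ with one to three literals per clause, and a bipartite graph whose two sides are called \emph{rows} and \emph{columns}. Each row has a set of literals, its \emph{triggers}. Each column has one literal, its \emph{guard}.}{Call a row \emph{active} if one of its triggers is true, and a column \emph{open} if its guard is true. Does $\varphi$ have a satisfying assignment under which the active rows can be matched into the open columns?}

The \emph{weight} of an instance is the total number of variables, columns, and clauses with three literals. Rows and shorter clauses are not counted. The condition that exactly one of $q$ variables is true can be expressed with weight $\Oh(q)$: exclude each pair by a clause with two literals, and split the disjunction of all $q$ variables into clauses with three literals in the usual way.

\begin{lemma}\label{lem:gm}\emph{($\bigstar$)}
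An instance of \GM with weight $\omega$ and $\rho$ rows can be transformed in polynomial time into an equivalent instance $(G,\kappa)$ of \EDS with $\kappa=\Oh(\omega)$ and $\rho+\Oh(\omega)$ vertices. Each trigger, each guard, and each edge between a row and a column corresponds to one edge of $G$. The vertex set, the other edges, and $\kappa$ depend only on $\varphi$ and on the sets of rows and columns.
\end{lemma}

The next lemma is the source of the cubic bounds. It shows that weight $\Oh(q)$ suffices to look up an entry in a table with $q^3$ entries. One coordinate activates $q$ rows, the second releases all but one of them, and the third opens a column.

\begin{lemma}\label{lem:table}
Let $1\le t\le q$. Let $C_1,\dots,C_s$ be possibly empty clauses with at most three literals over $N$ variables, and let $T_1,\dots,T_s\subseteq[t]\times[q]\times[q]$. One can construct in polynomial time an instance of \GM with weight $\Oh(sq+N)$ and $stq$ rows that is \yes if and only if there are a triple $e\in[t]\times[q]\times[q]$ and an assignment that satisfies every $C_h$ with $e\notin T_h$. Each element of each $T_h$ contributes one edge, and nothing else depends on the sets $T_h$.
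\end{lemma}

\begin{proof}
Add variables $u_1,\dots,u_t$, $v_1,\dots,v_q$ and $w_1,\dots,w_q$. The formula $\varphi$ says that exactly one variable in each of these three groups is true. For each $h\in[s]$ create
\begin{itemize}
\item rows $r(h,i,j)$ for $i\in[t]$ and $j\in[q]$, with trigger $u_i$;
\item columns $f(h,j)$ for $j\in[q]$, with guard $\neg v_j$, adjacent to $r(h,i,j)$ for all $i$;
\item columns $c(h,l)$ for $l\in[q]$, with guard $w_l$, adjacent to $r(h,i,j)$ if and only if $(i,j,l)\in T_h$;
\item for each literal of $C_h$, a column guarded by it and adjacent to all rows $r(h,\cdot,\cdot)$.
\end{itemize}
Consider an assignment that satisfies $\varphi$, with $u_i,v_j,w_l$ true, and let $e=(i,j,l)$. The active rows are the rows $r(h,i,j')$. For $j'\ne j$ such a row can use the open column $f(h,j')$, which has no other active neighbor. The row $r(h,i,j)$ has an open neighbor if and only if $e\in T_h$ or $C_h$ is satisfied. Different values of $h$ use disjoint columns, so the lemma follows. \qed
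\end{proof}

We reduce from two communication games. In $\textsc{Index}_m$, Alice has $m$ bits, Bob has a position, and Bob must output the bit at this position after one message from Alice. In $\textsc{Disj}_m$, each player has a subset of $[m]$, and they must decide whether the subsets intersect, using any number of messages. With shared randomness and error probability $1/3$, both games require $\Omega(m)$ bits~\cite{KNR,KS,Razborov}.

We say that a game \emph{embeds} with a given budget and number of vertices if each player can turn their own input into a set of edges on a fixed vertex set, such that the answer to \EDS on the union, with a fixed budget, determines the answer to the game.

\begin{lemma}\label{lem:embed}
There is an integer $c_0$ such that, for all positive integers $q,m,b$ and $t\le q$, the following games embed with budget at most $c_0q$:

\smallskip
(a) $\textsc{Index}_{mq}$ with at most $m+c_0q$ vertices,

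(b) $\textsc{Disj}_{tq^2}$ with at most $c_0tq$ vertices,

(c) $\textsc{Disj}_{q^2b}$ with at most $c_0q^22^b$ vertices.
\smallskip

\noindent With budget $1$, $\textsc{Index}_m$ embeds with $m+3$ vertices and $\textsc{Disj}_b$ with $2^b+3$ vertices.
\end{lemma}

\begin{proof}
For (a)--(c) we describe instances of \GM of weight $\Oh(q)$ and apply Lemma~\ref{lem:gm}. Edges that depend on neither input are given to Alice.

(a) The formula forces a variable $z$ to be true. There are $m$ rows and $q$ columns, and Alice's bits specify the edges between them. Bob's position is a pair of a row and a column. He gives this row the trigger $z$, this column the guard $z$, and all other columns the guard $\neg z$. The instance is \yes if and only if the pair is an edge.

(b) Apply Lemma~\ref{lem:table} with two empty clauses, where $T_1$ is Alice's set and $T_2$ is Bob's set. The instance is \yes if and only if $T_1\cap T_2\neq\emptyset$.

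(c) View the inputs as sets $A_{ij},B_{ij}\subseteq[b]$ for $i,j\in[q]$. The formula says that exactly one of $u_1,\dots,u_q$ and exactly one of $v_1,\dots,v_q$ is true, and forces a variable $z$ to be true. There is a row $r(i,j,D)$ for all $i,j\in[q]$ and $D\subseteq[b]$. For each $j$, a column with guard $\neg v_j$ is adjacent to all rows $r(\cdot,j,\cdot)$. One further column $c$ has guard $z$. For all $i,j$, Alice gives $r(i,j,A_{ij})$ the trigger $u_i$. Bob joins $r(i,j,D)$ to $c$ whenever $D\cap B_{ij}\ne\emptyset$. If $u_i$ and $v_j$ are true, then every active row except $r(i,j,A_{ij})$ has a private open column, and this row can only use $c$. So the instance is \yes if and only if some $A_{ij}$ meets $B_{ij}$.

For budget $1$ we use the star from~\cite{FK}. Take vertices $x,x',y$ and a set $R$. Alice has $A\subseteq R$ and joins $x$ to all of $A\cup\{x'\}$. Bob has $r\in R$ and adds $\{y,r\}$. If $r\in A$, then $\{x,r\}$ dominates all edges. Otherwise two components contain edges, and the instance is \no. This embeds $\textsc{Index}_{|R|}$. For $\textsc{Disj}_b$, let $R$ consist of all subsets of $[b]$, let $r$ be Bob's set, and let $A$ contain the subsets that meet Alice's set. \qed
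\end{proof}

\begin{theorem}\label{thm:space}
Let $n$ be sufficiently large and $1\le k\le n/3$. A randomized streaming algorithm for \EDS needs $\Omega(nk)$ bits of memory if it makes one pass, and $\Omega(S(n,k)/p)$ bits if it makes $p$ passes. The implied constants are absolute.
\end{theorem}

\begin{proof}
An instance with budget $\kappa\le k$ and at most $n/3$ vertices can be padded to an equivalent one with budget $k$ and $n$ vertices: add $k-\kappa$ disjoint edges on new vertices, and then isolated vertices. The players simulate the algorithm on Alice's edges followed by Bob's edges, handing over the memory contents once for a single pass and fewer than $2p$ times for $p$ passes. It thus suffices to embed $\textsc{Index}_{\Omega(nk)}$ and $\textsc{Disj}_{\Omega(S(n,k))}$ with budget at most $k$ and at most $n/3$ vertices.

If $k<2c_0$, then $nk=\Oh(n)$ and $S(n,k)=\Oh(\log n)$, and the embeddings with budget $1$ suffice. Otherwise let $q=\lfloor k/(2c_0)\rfloor$. Then $q=\Theta(k)$ and $c_0q\le n/6$. For \textsc{Index}, use Lemma~\ref{lem:embed}(a) with $m=\lfloor n/6\rfloor$.

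For \textsc{Disj} there are two cases. If $\log n\le k$, use (b) with $t=\min\{q,\lfloor n/(3c_0q)\rfloor\}\ge1$. Then $tq^2=\Omega(\min\{k^3,nk\})=\Omega(S(n,k))$. If $\log n>k$, use (c) with $b=\lfloor\log_2(n/(3c_0q^2))\rfloor$. Here $b=\Omega(\log n)$ because $q<\log n$, and so $q^2b=\Omega(k^2\log n)=\Omega(S(n,k))$. \qed
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:space} together give our main result.

\begin{corollary}
For large $n$ and $1\le k\le n/3$, the memory needed by a streaming kernel for \EDS is $\Theta(nk)$ bits with one pass and $\Theta(\min\{nk,\,k^3+k^2\log n\})$ bits with any fixed number $p\ge2$ of passes. This holds for both deterministic and randomized algorithms.
\end{corollary}

\section{Size lower bounds for kernels}\label{sec:size}

We now drop the restriction on memory and use Lemma~\ref{lem:table} to select one of $q^3$ formulas. We need the following form of Drucker's theorem~\cite{Drucker}.

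\begin{lemma}\label{lem:drucker}\emph{(\cite[Theorem~1]{Dell})}
Let $Q,Q'$ be languages and $\varepsilon>0$. Suppose that a randomized polynomial-time algorithm maps any $\tau$ strings of length $N$ to a string $y$ of length at most $\tau^{1-\varepsilon}poly(N)$. Suppose further that $y\notin Q'$ with probability at least $2/3$ if none of the strings is in $Q$, and $y\in Q'$ with probability at least $2/3$ if exactly one of them is. Then $Q\in\mathsf{coNP/poly}$.
\end{lemma}

\begin{theorem}\label{thm:size}
Let $\varepsilon>0$. \EDS has no compression of size $\Oh(k^{3-\varepsilon})$, even a randomized one, unless \collapse.
\end{theorem}

\begin{proof}
Assume $\varepsilon<3$. Take $\tau$ instances of \textsc{3-Sat} of length $N$, replacing malformed strings by unsatisfiable formulas. After renaming, they all use the same $N$ variables. Let $q=\lceil\tau^{1/3}\rceil$ and repeat formulas to obtain one formula $\varphi_e$ for each $e\in[q]^3$. Let $C_1,\dots,C_s$ be all clauses with at most three literals over these variables, so $s=\Oh(N^3)$. Put
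\[
T_h=\{e\in[q]^3 : C_h\text{ does not occur in }\varphi_e\}.
\]
An assignment satisfies all $C_h$ with $e\notin T_h$ exactly if it satisfies $\varphi_e$. Lemmas~\ref{lem:table} and~\ref{lem:gm} therefore give an instance of \EDS with $k=\Oh(N^3\tau^{1/3})$ that is \yes if and only if some $\varphi_e$ is satisfiable. The compression reduces it to $\tau^{1-\varepsilon/3}poly(N)$ bits, and Lemma~\ref{lem:drucker} applies. \qed
\end{proof}

\begin{corollary}\label{cor:region}
Unless \collapse, the following holds for all randomized kernels for \EDS. The number of edges is not $\Oh(k^{3-\varepsilon})$ for any $\varepsilon>0$. If the output has $\Oh(k^\beta)$ vertices, then $\beta\ge3/2$. If in addition its parameter is $\Oh(k^\alpha)$, then $\alpha\ge1$ and $\alpha+\beta\ge3$.
\end{corollary}

\begin{proof}
Let the output have $n'$ vertices, $m'$ edges and parameter $k'$, where we may assume $k'\le m'$. It can be encoded in $\Oh(m'\log m')$ bits after deleting isolated vertices, or in $\Oh(n'^2)$ bits. By Theorem~\ref{thm:upper} it can be reduced to $\Oh(k'^3)$ bits. Finally, a maximal matching either shows that it is a \no instance or gives an encoding with $\Oh(k'n')$ bits. Apply Theorem~\ref{thm:size} to these four compressions. \qed
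\end{proof}

\section{Kernels with few vertices}\label{sec:few}

In this section we show that the bounds of Corollary~\ref{cor:region} are attained. We start from the output $(G,k)$ of the 2-pass algorithm. All further work takes $poly(k)$ time and space, so the resulting kernels are again 2-pass streaming kernels.

Recall that $G$ has $\Oh(k^2)$ vertices and a vertex cover $X=V(M)$ with $|X|\le4k$. Let $I=V(G)\setminus X$, and let $L\subseteq X$ contain the vertices of $X$ of degree at most $2k$. For $U\subseteq L$ write $N_I(U)$ for the set of its neighbors in $I$. A \emph{certificate} is a pair $(U,Y)$, where $U\subseteq L$ is independent, $Y\subseteq X$ has size at most $k$, and
\[
W(U,Y)=\bigl(X\setminus(U\cup Y)\bigr)\cup N_I(U)
\]
can be matched into $Y$. In particular, a certificate has $|N_I(U)|\le k$. One should think of $U$ as the part of $X$ that a solution does not touch.

\begin{lemma}\label{lem:cert}\emph{($\bigstar$)}
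$(G,k)$ is a \yes instance if and only if it has a certificate.
\end{lemma}

Fix an integer $1\le\delta\le\sqrt k$. We first choose a set $J\subseteq I$ of vertices that will be kept explicitly.

\smallskip
1. Put into $J$ every vertex of $I$ with more than $\delta$ neighbors in $L$.

2. While some $\ell\in L$ has at least one and at most $k/\delta$ neighbors in $I\setminus J$, add these neighbors to $J$.
\smallskip

At most $8k^2$ edges are incident with $L$, and Step~2 is applied at most once for each $\ell$. Hence $|J|\le 12k^2/\delta$. Let $B(\ell)=N(\ell)\cap(I\setminus J)$ and $L^*=\{\ell\in L:B(\ell)\ne\emptyset\}$. Every vertex lies in at most $\delta$ of the sets $B(\ell)$. We partition $L^*$ into the classes $L_d=\{\ell: d\le|B(\ell)|<2d\}$, where $d\ge1$ is a power of two. A nonempty class has $k/(2\delta)<d\le2k$.

The vertices in $I\setminus J$ will share rows of a \GM instance. The next definition describes how they are shared.

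\begin{definition}
A \emph{record} is a set $R\subseteq L^*$. Its \emph{entries} are the pairs $(\ell,v)$ with $\ell\in R$ and $v\in B(\ell)$, in some fixed order. A \emph{layout} is a set of \emph{ports}. Each port $\pi$ has a nonempty \emph{library} of records and a \emph{capacity} $w_\pi$ that bounds the number of entries of each of these records. The layout \emph{serves} $U\subseteq L$ if one can choose one record from each library so that the chosen records cover $U\cap L^*$.
\end{definition}

Only one record per port is used at a time. We can therefore give the records of a port addresses $(i,j)$ in a grid, let records with the same $i$ share rows, and let records with the same $j$ share a copy of $X$ as columns. Choosing a record then selects a submatrix, which holds the edges between $X$ and the vertices of this record. This leads to the following bound.

\begin{lemma}\label{lem:layout}\emph{($\bigstar$)}
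Consider a layout with $P$ ports whose capacities sum to $w$ and whose library sizes sum to $m$, and an integer $a\ge1$, all bounded by $poly(k)$. Let $\omega=k+w+m+kP+km/a$. One can compute in polynomial time an instance $(G',k')$ with $k'=\Ot(\omega)$ and $\Ot(\omega+aw+k^2/\delta)$ vertices such that

\smallskip
(1) if $(G',k')$ is \yes, then $(G,k)$ has a certificate, and

(2) if the layout serves $U$ for some certificate $(U,Y)$, then $(G',k')$ is \yes.
\end{lemma}

It remains to find good layouts. The difficulty is that $U\cap L_d$ can be much larger than $k/d$ when the sets $B(\ell)$ overlap. We therefore group the vertices $\ell$ by a randomly sampled member of $B(\ell)$. Since $N_I(U)$ is small, $U$ will meet only $\Ot(k/d)$ groups.

\begin{theorem}\label{thm:random}
For every integer $1\le\delta\le\sqrt k$, \EDS has a randomized kernel with parameter $\Ot(k\delta)$ and $\Ot(k^2/\delta)$ vertices. It always maps \no instances to \no instances, and errs on \yes instances with probability at most $1/(3k)$. In particular, it has a randomized kernel with $\Ot(k^{3/2})$ vertices.
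\end{theorem}

\begin{proof}
Let $\lambda=\lceil9\ln(4k)\rceil$. For each nonempty class $L_d$, let $K\ge1$ be the least power of two with $K\ge k/d$. Then $K<4\delta$ and $Kd\le2k$. Create ports for this class as follows.

\smallskip
1. Sample each vertex of $I\setminus J$ independently with probability $\min\{1,\lambda/d\}$.

2. Each $\ell\in L_d$ picks a sampled vertex of $B(\ell)$, if there is one. Those that pick the same vertex form a group, which has at most $\delta$ members.

3. Merge the groups greedily into records with fewer than $2\delta$ members each, such that all records but one have at least $\delta$ members.

4. Put each record into one of $K$ buckets, uniformly and independently. For each nonempty bucket create $4\lambda$ ports, each with this bucket as its library and with capacity $4\delta d$.
\smallskip

A class yields at most $5k/\delta$ records, each with at most $4\delta d$ entries. There are $\Oh(\log 2k)$ classes, so $P=\Ot(\delta)$, $w=\Ot(k\delta)$ and $m=\Ot(k/\delta)$. With $a=\lceil k/\delta^2\rceil\le 2k/\delta^2$ we get $\omega=\Ot(k\delta)$ and $aw=\Ot(k^2/\delta)$. Since $k\delta\le k^2/\delta$, Lemma~\ref{lem:layout} gives the claimed size bounds. By Lemmas~\ref{lem:cert} and~\ref{lem:layout}(1), \no instances stay \no.

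Now fix a certificate $(U,Y)$ and a class $L_d$. We use the Chernoff bound $\Pr[\xi\ge2\mu]\le e^{-\mu/3}$ for a sum $\xi$ of independent indicator variables with expectation at most $\mu$.
\begin{itemize}
\item The probability that some $\ell\in L_d$ has no sampled vertex in $B(\ell)$ is at most $4ke^{-\lambda}$.
\item The expected number of sampled vertices in $N_I(U)$ is at most $k\lambda/d\le\lambda K$. So their number exceeds $2\lambda K$ with probability at most $e^{-\lambda/3}$. If it does not, then at most $2\lambda K$ records meet $U$, because members of $U$ pick vertices of $N_I(U)$.
\item In that case, the probability that some bucket receives more than $4\lambda$ of the records meeting $U$ is at most $Ke^{-2\lambda/3}$.
\end{itemize}
If none of these failures occurs in any class, then each record meeting $U$ can be given its own port, and the layout serves $U$. There are at most $2k$ classes, so the total failure probability is at most $2k\cdot9k\cdot e^{-\lambda/3}<1/(3k)$. Lemma~\ref{lem:layout}(2) completes the proof. \qed
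\end{proof}

Taking $\delta=\lfloor k^{\alpha-1}\rfloor$ for $1\le\alpha\le3/2$ matches Corollary~\ref{cor:region} along the entire trade-off. Without randomness we use records with a single member and assign them to ports by an explicit expander.

\begin{theorem}\label{thm:det}\emph{($\bigstar$)}
For every $\varepsilon>0$, \EDS has a deterministic kernel with $\Oh(k^{5/3+\varepsilon})$ vertices.
\end{theorem}

\section{Conclusion}\label{sec:conc}

We have determined the memory needed to kernelize \EDS in any fixed number of passes. Assuming $\mathsf{NP\not\subseteq coNP/poly}$, we have also determined the optimal exponent of the kernel size and, for randomized kernels, the trade-off between the number of vertices and the new parameter. Two questions remain. For deterministic kernels the optimal exponent of the number of vertices lies between $3/2$ and $5/3$, and we do not know how to derandomize the grouping in Theorem~\ref{thm:random}. For decision algorithms with a growing number $p$ of passes, we do not know whether the bound $\Omega(S(n,k)/p)$ is tight.

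\appendix

\section{Proofs omitted from Section~\ref{sec:upper}}

\subsection{Proof for Lemma~\ref{lem:equiv}}

\begin{proof}
Let $\{x,v\}$ be an edge with $v\notin Z$. Since $v$ never entered $X$, we had $x\in X$ when this edge arrived. As $v$ was not added to $\Lambda(x)$, the list was full. So $x$ has at least $2k+1$ neighbors in $G[Z]$, and every solution for $G[Z]$ has $x$ as an endpoint. Hence every solution for $G[Z]$ is a solution for $G$.

Conversely, let $S$ be a solution for $G$. Replace each edge $\{x,v\}\in S$ with $v\notin Z$ by the edge of $M$ at $x$. The resulting set $S'$ lies in $G[Z]$, has at most $k$ edges, and satisfies $V(S')\supseteq V(S)\cap Z$. Thus it is a solution for $G[Z]$. \qed
\end{proof}

\section{Proofs omitted from Section~\ref{sec:space}}

\subsection{Proof for Lemma~\ref{lem:gm}}

\begin{proof}
Using one new variable $z_0$, replace each clause $(y)$ with a single literal by $(y\vee z_0)$ and $(y\vee\neg z_0)$. The graph $G$ extends the textbook reduction from \textsc{3-Sat} to \textsc{Vertex Cover}. Some of its vertices are called \emph{anchors}.
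\begin{itemize}
\item For each variable $z$, take adjacent vertices $z$ and $\neg z$ and an anchor adjacent to both.
\item For each clause with two literals, join these literals.
\item For each clause with three literals, take a triangle whose corners are joined to one literal of the clause each, and two anchors adjacent to all three corners.
\item For each row, take a vertex adjacent to the negations of its triggers.
\item For each column, take an anchor adjacent to the neighboring rows, and a \emph{blocker} adjacent to this anchor and to the guard of the column.
\end{itemize}
Finally, give each anchor a private neighbor of degree one, and let $\kappa$ be the number of anchors. The size bounds and the claims about the edges are immediate. The anchors form an independent set.

Suppose that the \GM instance is \yes, and fix an assignment and a matching that show this. We select one edge at each anchor. The anchor of a variable takes its true literal. The two anchors of a clause take two corners, leaving out a corner whose literal is true. A closed column takes its blocker. An open column takes the row matched to it if there is one, and its private neighbor otherwise. The endpoints include all anchors, all true literals, two corners of each triangle, all active rows, and the blockers of all closed columns. The neighbors of an omitted corner or an omitted blocker are therefore endpoints. An inactive row is adjacent only to anchors and true literals. Every edge between literals has a true end. So the $\kappa$ selected edges form a solution.

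Conversely, let $S$ be a solution. The pendant edges force every anchor into $V(S)$. There are $\kappa$ independent anchors, so each edge of $S$ contains exactly one anchor and each anchor lies in exactly one edge of $S$. Hence $S$ assigns distinct adjacent anchors to the other vertices of $V(S)$.

The vertices $z$ and $\neg z$ are adjacent to each other and to only one anchor, so exactly one of them is in $V(S)$. Declare this literal true. Clauses with two literals are satisfied because $V(S)$ is a vertex cover. At most two corners of a triangle are in $V(S)$, so the literal of the third corner is true. Thus $\varphi$ is satisfied. The blocker of a closed column is adjacent to a false literal, so it lies in $V(S)$ and uses up the anchor of that column. An active row is also adjacent to a false literal and lies in $V(S)$. Its anchor must then be an open column, and $S$ matches the active rows into the open columns. \qed
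\end{proof}

\section{Proofs omitted from Section~\ref{sec:few}}

\subsection{Proof for Lemma~\ref{lem:cert}}

\begin{proof}
Let $S$ be a solution that is a matching. Then $U=X\setminus V(S)$ is independent and contained in $L$. Form $Y$ by choosing from each edge of $S$ one endpoint in $X$. We have $W(U,Y)\subseteq V(S)\setminus Y$, and $S$ matches this set into $Y$.

Conversely, let $(U,Y)$ be a certificate with matching $\mu\colon W(U,Y)\to Y$. For each $y\in Y$, take the edge $\{v,y\}$ if $y=\mu(v)$ for some $v$, and the edge of $M$ at $y$ otherwise. These at most $k$ edges have all of $(X\setminus U)\cup N_I(U)$ among their endpoints. This set is a vertex cover because $U$ and $I$ are independent. \qed
\end{proof}

\subsection{Proof for Lemma~\ref{lem:layout}}

\begin{proof}
We build an instance of \GM and apply Lemma~\ref{lem:gm}. For a port $\pi$ with $m_\pi$ records, give these records distinct \emph{addresses} $(i,j)\in[a]\times[\lceil m_\pi/a\rceil]$.

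\emph{Variables.} There are variables $u_\ell$ for $\ell\in L$, which define the set $U$, and variables $r_x$ for $x\in X$. For each port $\pi$ and each record $R$ in its library, a variable $s_{\pi,R}$ says that $R$ is \emph{chosen} at $\pi$. For each port $\pi$ and each $e\in[w_\pi]$ there is a \emph{register} $(\pi,e)$. It consists of $\Oh(\log 2k)$ variables that encode an entry or a blank, and a variable $t_{\pi,e}$ that says whether the register is \emph{marked}. Finally, each of the \emph{target} columns below is guarded by a variable of its own.

\emph{Rows and columns.} Each $v\in X\cup J$ has an \emph{explicit} row. Its trigger is $r_v$ if $v\in X$. If $v\in J$, its triggers are the variables $u_\ell$ with $\ell\in N(v)\cap L$. Each $x\in X$ has a target column $(0,x)$, adjacent to the explicit rows of the neighbors of $x$. For each port $\pi$ we add
\begin{itemize}
\item rows $(\pi,i,e)$ for $i\in[a]$ and $e\in[w_\pi]$, whose triggers are all $s_{\pi,R}$ such that the address of $R$ has first coordinate $i$;
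\item target columns $(\pi,j,x)$ for $j\in[\lceil m_\pi/a\rceil]$ and $x\in X$;
\item for each $e\in[w_\pi]$, a \emph{spare} column with guard $\neg t_{\pi,e}$, adjacent to the rows $(\pi,i,e)$ for all $i$.
\end{itemize}
Row $(\pi,i,e)$ is adjacent to column $(\pi,j,x)$ if and only if $\pi$ has a record with address $(i,j)$ whose $e$-th entry is a pair $(\ell,v)$ with $x\in N(v)$.

\emph{Formula.} Clauses $\neg u_\ell\vee\neg u_{\ell'}$ make $U$ independent. Further clauses with two literals say that $s_{\pi,R}$ implies, bit by bit, that the registers of $\pi$ hold the entries of $R$ in order, followed by blanks. None of these clauses adds weight. In addition we require the following.

\smallskip
(A) Exactly one record is chosen at each port. A column $(\pi,j,x)$ is open only if the address of the record chosen at $\pi$ has second coordinate $j$.

(B) Each $x\in X$ has at most one open target column. The set $Y$ of vertices that have one has size at most $k$. The variable $r_x$ is true if and only if $x\notin U\cup Y$.

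(C) Each $\ell\in U\cap L^*$ occurs in some register.

(D) If a register holds $(\ell,v)$ with $\ell\in U$, then some marked register holds an entry with second component $v$.
\smallskip

There are at most $4k(1+P+m/a)$ target columns. Conditions (A) and (B) can thus be checked with counters by a circuit of size $\Ot(\omega)$.

For (C) and (D) we use Batcher's networks~\cite{Batcher}, which sort $N$ items with $\Oh(N\log^2N)$ comparators. Take the register contents with their marks, add one header $(\ell,u_\ell)$ for each $\ell\in L$, and sort by $\ell$ with headers first and blanks last. One scan checks (C) and copies the bit $u_\ell$ to every entry $(\ell,v)$. Then sort the entries by $v$, with marked entries first. A second scan checks (D). This circuit has size $\Ot(k+w)$.

We express both circuits with one variable and $\Oh(1)$ clauses of at most three literals per gate. The instance then has weight $\Ot(\omega)$ and $|X|+|J|+aw$ rows, so Lemma~\ref{lem:gm} gives the stated sizes.

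\emph{Proof of (1).} Fix a satisfying assignment and a matching of the active rows into the open columns. We show that $(U,Y)$ is a certificate. Each vertex of $W(U,Y)$ in $X\cup J$ has an active explicit row, which is matched to a target column of one of its neighbors.

Any other $v\in W(U,Y)$ lies in $B(\ell)$ for some $\ell\in U$. By (A) the registers hold exactly the entries of the chosen records. By (C) one of these records contains $\ell$, so some register holds $(\ell,v)$. By (D), some marked register $(\pi,e)$ holds an entry with second component $v$. Let $(i,j)$ be the address of the record chosen at $\pi$. The row $(\pi,i,e)$ is active and its spare column is closed. By (A) it is matched to a column $(\pi,j,x)$, and so $x\in N(v)$ by the definition of the edges.

Distinct vertices of $W(U,Y)$ are represented by distinct rows. By (B), distinct open target columns belong to distinct vertices of $Y$. Hence $W(U,Y)$ can be matched into $Y$.

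\emph{Proof of (2).} Let $(U,Y)$ be a certificate with matching $\mu$, and choose records that cover $U\cap L^*$. Set the variables $u_\ell$, $r_x$, $s_{\pi,R}$ and the registers accordingly. Each $v\in N_I(U)\setminus J$ occurs in some register. Mark exactly one such register $(\pi,e)$ and open the column $(\pi,j,\mu(v))$, where $(i,j)$ is the address chosen at $\pi$. For every $y\in Y$ not handled in this way, open $(0,y)$. Leave all other registers unmarked and all other target columns closed. Then (A)--(D) hold.

For each register $(\pi,e)$, exactly one row $(\pi,i,e)$ is active. If the register is unmarked, match this row to its spare column. If it is marked for $v$, match the row to $(\pi,j,\mu(v))$. The active explicit rows are those of the vertices $v\in W(U,Y)\cap(X\cup J)$, and we match them to the columns $(0,\mu(v))$. Since $\mu$ is injective, all these columns are open and distinct. \qed
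\end{proof}

\subsection{Proof for Theorem~\ref{thm:det}}

\begin{proof}
We use the expanders of Guruswami et al.~\cite{GUV}. For each fixed $\gamma>0$ and all $2\le K\le N$, one can construct in time $poly(N)$ a bipartite graph with $N$ left vertices of degree $D=(\log N)^{\Oh(1)}$ and at most $D^2K^{1+\gamma}$ right vertices, in which any $j\le K$ left vertices have at least $jD/2$ neighbors. We take two copies of each right vertex. By Hall's theorem, every set of at most $K$ left vertices can then be matched into the right side.

Let $\gamma=\varepsilon/2$ and $\delta=\lfloor k^{1/3}\rfloor$. For a certificate $(U,Y)$ and a nonempty class $L_d$ we have
\[
d\,|U\cap L_d|\le\sum_{\ell\in U}|B(\ell)|\le\delta\,|N_I(U)|\le\delta k .
\]
Let $K=\lceil k\delta/d\rceil+1$. Then $K\le2\delta^2+1\le4k$ and $Kd=\Oh(k\delta)$. Take the graph above with $N=4k$, and identify $L_d$ with a set of left vertices. Each right vertex with a neighbor in $L_d$ becomes a port of capacity $2d$. Its library consists of the records $\{\ell\}$ for its neighbors $\ell\in L_d$. As $|U\cap L_d|\le K$, the ports of all classes together serve $U$ for every certificate $(U,Y)$. By Lemmas~\ref{lem:cert} and~\ref{lem:layout}, the output is equivalent to $(G,k)$.

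We have $P=\Ot(k^\gamma\delta^2)$, $w=\Ot(k^{1+\gamma}\delta)$ and $m=\Ot(k)$. With $a=\lceil k/\delta^2\rceil$, the number of vertices is
\[
\Ot\bigl(k^{1+\gamma}\delta^2+k^{2+\gamma}/\delta\bigr)=\Ot(k^{5/3+\gamma})=\Oh(k^{5/3+\varepsilon}),
\]
and the same bound holds for the new parameter. \qed
\end{proof}

\end{document}
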